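\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{rootthm}{Orbifolds as root stacks}
\newtheorem*{defthm}{Deformations of maps}
\newtheorem*{mmpthm}{Minimal model program}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
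\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nef}{Nef}

\title[A short proof of Campana rational connectedness]{A short proof of Campana rational connectedness for klt weak log Fano orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,\Delta)$ be a complex projective klt pair with standard coefficients such that $-(K_X+\Delta)$ is nef and big. Chen and Tseng proved that $(X,\Delta)$ is Campana rationally connected. We give a short proof of their theorem from the minimal model program and standard facts about Deligne--Mumford stacks.

We construct a free curve in a fiber of any log Fano fibration, by a jet argument and a descent from a log resolution. Mori fiber spaces then supply enough free curves to build a very free one. The only smoothing we need is that of two rational curves joined at one point, and it is unobstructed.
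\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}\label{sec:intro}
The ground field is $\CC$. Throughout, $X$ is a normal projective variety of dimension $n\ge1$, and $D$ is the sum of distinct prime divisors $D_1,\dots,D_s$ on $X$, where $s\ge0$.

\subsection{Result}
Given integers $m_i\ge2$, set
\[
\Delta=\sum_{i=1}^s\Bigl(1-\frac1{m_i}\Bigr)D_i .
\]
We call $(X,\Delta)$ a \emph{standard pair}. A nonconstant map $\PP^1\to X$ with image not contained in $D$ is a \emph{Campana rational curve} if, for every $i$, each of its contacts with $D_i$ has order at least $m_i$. The pair is \emph{Campana rationally connected} if some family of such curves, with constant contact orders, has dominant two-point evaluation in $X\times X$.

Our purpose is to give a short proof of the following theorem of Chen and Tseng \cite[Theorems~0.1 and~6.1]{CT}.

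\begin{theorem}\label{thm:main}
Let $(X,\Delta)$ be a klt standard pair with $-(K_X+\Delta)$ nef and big. Then the smooth locus of $X$ contains a free, and even very free, Campana rational curve $f$ with the following properties:
\begin{itemize}
\item its class is an interior point of $\Nef_1(X)$;
\item it is disjoint from $D_i\cap D_j$ whenever $i\ne j$;
\item each of its contacts with $D_i$ has order exactly $m_i$.
\end{itemize}
Moreover, $(X,\Delta)$ is Campana rationally connected.
\end{theorem}

The cone $\Nef_1(X)\subset N_1(X)_\RR$ consists of the classes that are nonnegative on all pseudoeffective classes in $N^1(X)_\RR$. Freeness is understood as in \cite[Definition~4.2]{CLT}. Namely, let $S$ be the reduced divisor of contact points, and let
\[
N_f=\bigl[\,T_{\PP^1}(-S)\longrightarrow f^*T_X(-\log D)\,\bigr]
\]
be the logarithmic normal complex, in degrees $-1$ and $0$. Then $f$ is free if $\mathbb H^1(N_f(-1))=0$, and very free if $\mathbb H^1(N_f(-2))=0$.

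The last assertion of the theorem was conjectured by Campana, see \cite[Conjecture~5.8]{CLT} and \cite[Conjecture~1.2]{LT}. For $\Delta=0$ the theorem gives rational connectedness of the smooth locus of a klt Fano variety. This was known for surfaces \cite{KMc} and for terminal threefolds \cite{JLR}. Lehmann and Tanimoto \cite{LT} reduced the case of Fano orbifolds to the existence of very free curves in the smooth loci of klt log Fano pairs. Independently of \cite{CT}, Xu \cite[Theorem~3.1]{Xu} constructed free curves for a class of dlt pairs that includes the pairs above. Both \cite{CT} and \cite{Xu} rest on the jet construction of Guo and Xie \cite{GX}.

We use ideas from these papers, as detailed in Section~\ref{sec:comparison}, but we assume none of their results. Apart from textbook material, the inputs are the three published theorems displayed in Sections~\ref{sec:prep} and~\ref{sec:descent}. The log smooth case needs no separate treatment.

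\section{Overview}\label{sec:overview}
Call an open subset \emph{large} if its complement has codimension at least $2$. Let $X^\circ\subset X$ be the large open subset on which both $X$ and $D$ are smooth. Write
\[
\pi:\cX\to X^\circ
\]
for the stack of $m_i$-th roots along the $D_i$, and $\cD_i\subset\cX$ for the root divisors. The stack $\cX$ is smooth, and
\begin{equation}\label{eq:root}
\pi^*D_i=m_i\cD_i,\qquad K_{\cX}\sim_\QQ\pi^*(K_X+\Delta).
\end{equation}

A \emph{rational curve} on a smooth Deligne--Mumford stack is a morphism $f$ from the scheme $\PP^1$ with nonconstant coarse map. It is \emph{free} if the pullback of the tangent bundle is globally generated, and \emph{very free} if this pullback is ample. By a (very) free curve on $(X,\Delta)$ we mean one on $\cX$. We write $[f]\in N_1(X)_\RR$ for the class of its coarse map.

The main step is the following existence statement.

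\begin{theorem}\label{thm:free}
Let $(X,\Delta)$ be a klt standard pair, and let $\psi:X\to Z$ be a morphism to a projective variety with $\dim\psi(X)<\dim X$. If $-(K_X+\Delta)$ is $\psi$-ample, then $(X,\Delta)$ has a free curve contracted by $\psi$.
\end{theorem}

\subsection{Proof strategy}
A general fiber of $\cX\to Z$ contains a complete curve of negative canonical degree. Jets along this curve produce a map $\Aff^1\to\cX$, see Section~\ref{sec:line}. After a cover ramified at infinity, this map becomes a free curve on any root stack over a log resolution of $X$.

In Section~\ref{sec:descent} we bring the curve down to $X$ along a relative minimal model program (MMP). Only a divisorial contraction is an obstacle. Its exceptional divisor $E$ satisfies the hypotheses of Theorem~\ref{thm:free} in dimension $n-1$, so it is covered by contracted free curves. After taking a suitable root along $E$, these curves have normal degree $-1$. Attaching one of them and smoothing the node lowers the number of contacts with $E$ by one.

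In Section~\ref{sec:completion} we apply Theorem~\ref{thm:free} to Mori fiber spaces birational to $X$. This shows that every nonzero pseudoeffective class is positive on some free curve. Gluing such curves gives Theorem~\ref{thm:main}.

\subsection{Comparison with earlier proofs}\label{sec:comparison}
The jet argument is that of \cite{GX}. Its use on an open target, the passage to frames and the final comparison of normal complexes come from \cite{CT}. Descent along an MMP, with curves of normal degree $-1$ obtained by induction, is the idea of both \cite{CT} and \cite{Xu}. We choose the root orders backwards along the MMP, as Xu does. For $\Delta=0$, the route from free to very free curves through the MMP is described in \cite[Section~5]{JLR}. The proof is shortened in four ways.

\begin{enumerate}
\item \emph{One node at a time.} Both \cite{CT} and \cite{Xu} attach curves at all contact points simultaneously. The obstruction group of such a comb need not vanish, and \cite[Proposition~8.1]{CT} cancels the obstruction by moving the nodes. With one node the group is zero. Hence the elementary Lemma~\ref{lem:glue} performs every smoothing in this paper.

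\item \emph{A relative induction.} Theorem~\ref{thm:free} applies directly to an exceptional divisor and to a Mori fiber space, so singular pairs are never restricted to fibers. The induction carries neither very freeness and an interior class, as in \cite{CT}, nor logarithmic freeness along a reduced boundary, as in \cite{Xu}.

\item \emph{Jets over the curve.} We treat any smooth quasi-affine family over a curve. This removes the auxiliary abelian variety of \cite{CT} and \cite{Xu}. The intersection formula of \cite{GX}, obtained there by two degenerations, follows in a few lines from the filtration of jets by order of vanishing.

\item \emph{No auxiliary fibration.} Mori fiber spaces and a count of sections of the cotangent bundle replace the projective bundles with hyperplane arrangements, the Cox ring and the maximal free rational quotient used in \cite[Sections~4 and~7]{CT}.
\end{enumerate}

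\section{Preparation on free curves}\label{sec:prep}

\subsection{Orbifolds}\label{sec:orbifolds}
For root stacks, see \cite{Cad} and \cite[Appendix~B]{AGV}. Recall that a map from a smooth connected curve, with image not contained in the boundary, lifts to a root stack exactly when the pullback of each boundary component is divisible by its root order.

An \emph{orbifold} will be a normal, irreducible, separated Deligne--Mumford stack $\cY$ of finite type, with trivial generic stabilizer and quasi-projective coarse space $Y$. Its \emph{branch divisor} is $B=\sum_P(1-1/e_P)P$, where $e_P$ is the ramification index of $\cY\to Y$ over the prime divisor $P$. Thus $K_\cY$ is the pullback of $K_Y+B$. We use the following special case of \cite[Theorem~1]{GS}.

\begin{rootthm}[Geraschenko--Satriano]
Over the locus where $Y$ and $\operatorname{Supp}B$ are smooth, a smooth orbifold is isomorphic to the stack of $e_P$-th roots along the divisors $P$.
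\end{rootthm}

In particular, every orbifold agrees with this root stack over a large open subset of $Y$.

\subsection{Moving and gluing}
Let $\cU$ be a smooth orbifold. The deformation theory we need is contained in \cite[Theorem~1.1]{Ol1} and \cite[Theorem~1.5]{Ol2}.

\begin{defthm}[Olsson]
Let $\mathcal C\to V$ be a flat projective family of curves over a variety. Then $\Hom_V(\mathcal C,\cU\times V)$ is a Deligne--Mumford stack, locally of finite type. At a map $F:\mathcal C_v\to\cU$ with $H^1(F^*T_\cU)=0$, it is smooth over $V$, with relative tangent space $H^0(F^*T_\cU)$.
\end{defthm}

The next two lemmas are proved as for varieties, cf.\ \cite[II.3 and II.7]{Kol}.

\begin{lemma}\label{lem:move}\leavevmode
\begin{enumerate}
\item There is a countable union $\Sigma_\cU$ of proper closed subsets of $\cU$ such that every rational curve not contained in $\Sigma_\cU$ is free.
\item Every free curve belongs to a family $e:\PP^1\times H\to\cU$ of free curves, where $H$ is a smooth irreducible variety and $T_hH=H^0(h^*T_\cU)$ for all $h\in H$. The evaluation $e_p:H\to\cU$ at any $p\in\PP^1$ is smooth.
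\item A general member of this family avoids a given closed subset of codimension at least $2$ and is transverse to a given reduced divisor.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a model of $\cU$ over a countable algebraically closed subfield $k\subset\CC$. Let $\Sigma_\cU$ be the union of the proper closed subsets defined over $k$. If $f(p)\notin\Sigma_\cU$, we may assume $p=0$, and we spread $f$ out to a family over a $k$-variety. Evaluation at $0$ is then dominant, so its differential at the generic point is surjective. Hence the sections of $f^*T_\cU$ span its fiber at $0$, and this bundle has no negative summand.

(2) Take for $H$ a small \'etale chart of $\Hom(\PP^1,\cU)$. The differential of $e_p$ evaluates sections at $p$, so it is surjective.

(3) The map $e$ is smooth. The preimage of the closed subset therefore has dimension less than $\dim H$. The preimage of the smooth locus of the divisor is smooth of dimension $\dim H$, so it is \'etale over a dense open subset of $H$.
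\end{proof}

To \emph{move} a free curve is to replace it by a very general member of this family. This preserves its class, and the new curve is not contained in $\Sigma_\cU$. By (3), a free curve can be moved into any large open subset. Together with Section~\ref{sec:orbifolds}, this lets us pass freely between two smooth orbifolds whose coarse spaces and branch divisors agree on large open subsets.

In the following lemma, the attached curve $v$ need not be free.

\begin{lemma}\label{lem:glue}
Let $f$ and $v$ be rational curves on $\cU$ with $f(\infty)\simeq v(0)$, and let $F$ be the map obtained by joining them at these points. Suppose that $f$ is not contained in $\Sigma_\cU$ and that $H^1(v^*T_\cU)=0$. Then there is a free curve $f'$ such that
\[
\deg f'^*L=\deg f^*L+\deg v^*L\quad\text{for every line bundle $L$ on $\cU$,}
\]
and $h^0(f'^*\Omega_\cU)\le h^0(F^*\Omega_\cU)$.
\end{lemma}

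\begin{proof}
We may assume $f(0)\notin\Sigma_\cU$. Since $f$ is free, the sequence
\[
0\longrightarrow f^*T_\cU(-1)\longrightarrow F^*T_\cU\longrightarrow v^*T_\cU\longrightarrow0
\]
gives $H^1(F^*T_\cU)=0$. The source of $F$ is the central fiber of the blowup of $\PP^1\times\Aff^1$ at $(\infty,0)$. So $F$ extends to a family of maps $F_b$ over a connected \'etale neighborhood of $0\in\Aff^1$. The point $F_b(0)$ lies outside $\Sigma_\cU$ for the central value of $b$, hence for all but countably many $b$. Thus a very general $F_b$ is free. Degrees are constant in the family, and $h^0$ is upper semicontinuous.
\end{proof}

\section{An affine line in a fiber}\label{sec:line}

\subsection{Jets along a section}
The following is a variant of \cite[Theorem~4.2]{GX} and \cite[Lemma~2.1]{CT}.

\begin{lemma}\label{lem:jets}
Let $C$ be a smooth connected projective curve and $W\to C$ a smooth quasi-affine morphism. Let $\sigma$ be a section whose normal bundle $N=\sigma^*T_{W/C}$ has degree $d>0$. Then, for all but finitely many $c\in C$, there is a nonconstant map $\Aff^1\to W_c$ sending $0$ to $\sigma(c)$.
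\end{lemma}

\begin{proof}
Since $W$ is quasi-affine over $C$, it is a locally closed subscheme of $\Tot(A^{\oplus l})$ for some $l$ and some line bundle $A$ on $C$ of degree $a>0$. Let $\overline W$ be its closure. Choose $\delta\ge1$ such that the generic fiber of $\overline W$ is cut out by polynomials of degree at most $\delta$. Put $r=\operatorname{rank}N$, and fix $k$ with
\begin{equation}\label{eq:k}
d\Bigl(1+\frac12+\dots+\frac1k\Bigr)>ra\delta .
\end{equation}

\smallskip\noindent\emph{An intersection number.}
Consider the maps $\Spec\CC[t]/(t^{k+1})\to W_c$ centered at $\sigma(c)$, for varying $c$. Locally on $C$, \'etale coordinates along $\sigma$ identify the space of these jets with a trivial $\Aff^{rk}$-bundle. Rescaling $t$ acts with weight $j$ on the $r$ coefficients of $t^j$. Let $P$ be the stack quotient of the nonconstant jets by this action of $\Gm$. It is a bundle of weighted projective stacks over $C$, of total dimension $rk$, with projective coarse space. Functions of weight $j$ are sections of $\OO_P(j)$, and $\xi=c_1(\OO_P(1))$ is ample over $C$. Let $\eta$ be the class of a fiber, so that $\eta^2=0$ and $\xi^{rk-1}\eta>0$.

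Let $P_j\subset P$ consist of the jets that are constant modulo $t^{j+1}$. Then $P_0=P$ and $P_k=\emptyset$. On $P_{j-1}$ the coefficient of $t^j$ is a well-defined tangent vector. It gives a section of $N\otimes\OO_P(j)$ that vanishes transversely, with zero locus $P_j$. Therefore
\[
0=\prod_{j=1}^kc_r\bigl(N\otimes\OO_P(j)\bigr)
 =\prod_{j=1}^kj^r\xi^{r-1}\Bigl(\xi+\frac dj\,\eta\Bigr)
 =(k!)^r\Bigl(\xi^{rk}+\sum_{j=1}^k\frac dj\,\xi^{rk-1}\eta\Bigr).
\]
With \eqref{eq:k}, this gives
\[
\Bigl(\xi+\frac{a\delta}k\,\eta\Bigr)^{rk}=\Bigl(ra\delta-\sum_{j=1}^k\frac dj\Bigr)\,\xi^{rk-1}\eta<0 .
\]
A nef class has nonnegative top power, so $\xi+(a\delta/k)\eta$ is negative on some curve in the coarse space of $P$. This curve does not lie in a fiber. A smooth connected finite cover $C'$ of it lifts to $P$. Let $\rho:C'\to C$ be the projection and $M$ the pullback of $\OO_P(-1)$. Then
\begin{equation}\label{eq:M}
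\deg M>\frac\delta k\deg\rho^*A>0 .
\end{equation}

\smallskip\noindent\emph{The jets are polynomial maps.}
Expand the jets parametrized by $C'$ in the ambient bundle $A^{\oplus l}$. The coefficient of $t^j$ is a section $x_j$ of $\rho^*A^{\oplus l}\otimes M^{-j}$. These sections define
\[
\Phi:\Tot(M)\to\Tot(A^{\oplus l}),\qquad t\mapsto x_0+x_1t+\dots+x_kt^k .
\]
This map restricts to $\sigma\circ\rho$ on the zero section and is nonconstant on each fiber. By \eqref{eq:M}, we have $x_j=0$ for $j\ge k/\delta$. Substituting $\Phi$ into one of the chosen equations of $\overline W$ therefore gives a polynomial in $t$ of degree less than $k$. It vanishes modulo $t^{k+1}$, so it is zero. Hence $\Phi$ maps into $\overline W$.

\smallskip\noindent\emph{Almost all fibers stay in $W$.}
The closed set $\Phi^{-1}(\overline W\setminus W)$ misses the zero section. Suppose that it contains a curve. Take the closure of this curve in the ruled surface compactifying $\Tot(M)$. It lies in the complement of the zero section, which is $\Tot(M^{-1})$. So $M^{-1}$ acquires a nonzero section on a finite cover of $C'$, contrary to \eqref{eq:M}. The closed set is thus finite, and the fibers of $\Tot(M)$ that miss it give the required maps.
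\end{proof}

\subsection{Passing to the root stack}

\begin{proposition}\label{prop:line}
In the situation of Theorem~\ref{thm:free}, let $\Sigma$ be a countable union of proper closed subsets of $X$. Then there is a map $\Aff^1\to\cX$ whose coarse map is nonconstant, is contracted by $\psi$, and has image not contained in $\Sigma$.
\end{proposition}

\begin{proof}
We may assume that $\psi$ is surjective and that $\Sigma$ contains $D$ and $X\setminus X^\circ$. Choose $x\notin\Sigma$ with $z=\psi(x)$ general. Then the fiber $\cX_z$ is smooth with trivial normal bundle, and $X_z\cap X^\circ$ is large in $X_z$. Cutting $X_z$ by general hyperplanes through $x$, we find an irreducible complete curve in $X_z\cap X^\circ$ through $x$. A smooth connected finite cover $C$ of it lifts to a map $b:C\to\cX_z$. By \eqref{eq:root}, we have $\deg b^*T_{\cX_z}>0$.

Let $L_0$ be the pullback to $\cX$ of an ample line bundle on $X$, and put $L_i=\OO_\cX(\cD_i)$ for $1\le i\le s$. Let $\widehat X\to\cX$ be the $\Gm^{s+1}$-torsor of trivializations of $L_0,\dots,L_s$. Locally on $X^\circ$, if $y_i$ is an equation of $D_i$, then
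\[
\widehat X=\{\,u_iw_i^{m_i}=y_i,\ 1\le i\le s\,\}\subset X^\circ\times\Gm^{s+1}\times\Aff^s,
\]
with coordinates $u_0,\dots,u_s$ and $w_1,\dots,w_s$ on the last two factors. So $\widehat X$ is a scheme, affine over $X^\circ$. The pullback of $L_0$ to $\widehat X$ is both ample and trivial, hence $\widehat X$ is quasi-affine.

Let $W\to C\times\cX_z$ be the torsor of tuples of isomorphisms $\mathrm{pr}_1^*b^*L_i\simeq\mathrm{pr}_2^*L_i$, $0\le i\le s$. Locally over $C$ it is the product $C\times\widehat X_z$, so it is smooth and quasi-affine over $C$. The identity isomorphisms along the graph of $b$ give a section $\sigma$, with
\[
0\longrightarrow\OO_C^{\oplus(s+1)}\longrightarrow\sigma^*T_{W/C}\longrightarrow b^*T_{\cX_z}\longrightarrow0 .
\]
Lemma~\ref{lem:jets} gives a nonconstant map $\Aff^1\to W_c\simeq\widehat X_z$ through $\sigma(c)$, for some $c$ with $\pi(b(c))\notin\Sigma$. The fiber of $\widehat X\to X^\circ$ through $\sigma(c)$ is a torus, which contains no affine line. So the projection of this map to $X$ is nonconstant.
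\end{proof}

\section{Descending from a log resolution}\label{sec:descent}
We prove Theorem~\ref{thm:free} by induction on the dimension. The first two subsections deal with a single divisorial contraction.

\subsection{Removing one contact at a time}

\begin{lemma}\label{lem:remove}
Let $\cU$ be a smooth orbifold and $\cE\subset\cU$ a divisor that is itself a smooth orbifold. Let $v$ be a free curve on $\cE$ with $\deg v^*\OO_\cU(\cE)=-d<0$. Let $\cU'$ be the stack of $d$-th roots of $\cU$ along $\cE$. If $f$ is a free curve on $\cU'$, then $\cU\setminus\cE$ has a free curve whose class on the coarse space of $\cU$ is $[f]+k[v]$ for some $k\ge0$.
\end{lemma}

\begin{proof}
The root divisor $\cG\subset\cU'$ is the gerbe of $d$-th roots of $\OO_\cU(\cE)|_\cE$. It is \'etale over $\cE$, and its normal bundle is the universal root. Since $\OO_{\PP^1}(-1)$ is a $d$-th root of $\OO_{\PP^1}(-d)$, the curve $v$ lifts to a map $\tilde v:\PP^1\to\cG$ with
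\[
0\longrightarrow v^*T_\cE\longrightarrow\tilde v^*T_{\cU'}\longrightarrow\OO_{\PP^1}(-1)\longrightarrow0 .
\]
Thus $\tilde v$ has $\cG$-degree $-1$, and $H^1(\tilde v^*T_{\cU'})=0$. The same holds for all free deformations of $v$ in $\cE$. Their lifts cover a dense open subset $\cG_0\subset\cG$.

Move $f$ so that it is not contained in $\cG\cup\Sigma_{\cU'}$ and avoids $\cG\setminus\cG_0$. Let $k\ge0$ be its $\cG$-degree. If $k=0$, then $f$ lies in $\cU'\setminus\cG=\cU\setminus\cE$. Otherwise $f$ meets one of the lifts. Lemma~\ref{lem:glue} then gives a free curve of class $[f]+[v]$ and $\cG$-degree $k-1$. We conclude by induction on $k$.
\end{proof}

\begin{remark}
For example, let $\cU$ be the Hirzebruch surface $\mathbb F_d$, and let $\cE$ and $v$ be its negative section. The $d$-fold cover of a fiber, totally ramified over $\cE$, is a free curve on $\cU'$ with $k=1$. The lemma turns it into a section disjoint from $\cE$.
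\end{remark}

\subsection{A divisorial contraction}
We use three standard facts about singularities of pairs.
\begin{enumerate}
\item[(S1)] The klt and plt conditions ascend and descend along finite surjective crepant morphisms of pairs \cite[Proposition~5.20]{KM}.
\item[(S2)] A dlt pair with irreducible reduced boundary is plt, and the reduced boundary of a plt pair is normal \cite[Proposition~5.51]{KM}.
\item[(S3)] If $(V,E)$ is plt and $E$ is a reduced Cartier divisor, then $E$ is klt \cite[Theorem~5.50]{KM}.
\end{enumerate}
On a stack we apply them to \'etale charts.

\begin{proposition}\label{prop:divisorial}
Assume Theorem~\ref{thm:free} in dimension $n-1$. Let $(Y,B)$ be a $\QQ$-factorial standard pair of dimension $n$. Let $\phi:Y\to Y'$ be a birational morphism to a normal projective variety, whose exceptional locus is a prime divisor $E\not\subset\operatorname{Supp}B$. Suppose that $(Y,E+B)$ is plt, and that $-E$ and $-(K_Y+E+B)$ are $\phi$-ample.

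Then there is an integer $d\ge1$ with the following property. For every free curve $f$ on $\bigl(Y,B+(1-\frac1d)E\bigr)$, there is a free curve of class $\phi_*[f]$ on $(Y',\phi_*B)$.
\end{proposition}

\begin{proof}
\emph{Making $E$ Cartier.}
Write $B=\sum_{i\ge1}(1-1/n_i)P_i$, and put $P_0=E$ and $n_0=1$. Choose $a\ge1$ such that every $aP_i$ is Cartier. Take the fiber product over $Y$ of the stacks of $an_i$-th roots along $aP_i$, for $i\ge0$, and let $\rho:\cY\to Y$ be its normalization. This is an orbifold with coarse space $Y$; compare \cite[Lemma~8.2]{CT} and \cite[Section~4]{Xu}.

Near the generic point of $P_i=\{y=0\}$, the root $w$ satisfies $w^{an_i}=y^a$. The normalization separates the branches $w^{n_i}=\zeta y$, $\zeta^a=1$, and the group $\mu_{an_i}$ permutes them transitively with stabilizer $\mu_{n_i}$. Hence the branch divisor of $\cY$ is $B$, and $\rho$ is an isomorphism over the generic point of $E$. Moreover, the root with index $i=0$ cuts out $\cE=\rho^*E$, which is thus a reduced Cartier divisor.

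\smallskip\noindent\emph{Curves on $\cE$.}
We have $K_\cY+\cE=\rho^*(K_Y+E+B)$. By (S1)--(S3), the pair $(\cY,\cE)$ is plt, and $\cE$ is normal and klt. So $\cE$ is an orbifold with coarse space $E$. Let $B_E$ be its branch divisor. By (S1) and the adjunction formula on $\cY$, the standard pair $(E,B_E)$ is klt, and
\[
K_E+B_E\sim_\QQ(K_Y+E+B)|_E .
\]
Theorem~\ref{thm:free} therefore applies to $(E,B_E)$ and $\phi|_E$. After moving, it gives a free curve $v$ on $\cE_{\rm reg}$ contracted by $\phi$. Since $-E$ is $\phi$-ample, $v^*\OO_\cY(\cE)$ has negative degree. Call this degree $-d$.

\smallskip\noindent\emph{Descent.}
As $\cE$ is Cartier, $\cY$ is smooth along $\cE_{\rm reg}$. So $\cE_{\rm reg}$ is a smooth divisor in $\cU=\cY_{\rm reg}\setminus\cE_{\rm sing}$. Let $\cU'$ be the stack of $d$-th roots along it. Its coarse space is large in $Y$, and its branch divisor is $B+(1-\frac1d)E$. After moving, $f$ is therefore a free curve on $\cU'$. Lemma~\ref{lem:remove} gives a free curve of class $[f]+k[v]$ on $\cU\setminus\cE$. The coarse space of this orbifold is large in $Y'$, and its branch divisor is $\phi_*B$. Since $\phi_*[v]=0$, the proposition follows.
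\end{proof}

\subsection{Proof of Theorem~\ref{thm:free}}
We use part (a) of the following result here, and parts (b) and (c) in Section~\ref{sec:completion}. See \cite[Corollaries~1.4.2, 1.3.3 and~1.4.3]{BCHM}.

\begin{mmpthm}[Birkar--Cascini--Hacon--McKernan]
Let $(Y,\Lambda)$ be a projective klt pair with real coefficients.
\begin{enumerate}
\item[(a)] If $Y$ is $\QQ$-factorial and $Y\to X$ is a birational morphism, then some $(K_Y+\Lambda)$-MMP over $X$ ends with a minimal model over $X$.
\item[(b)] If $Y$ is $\QQ$-factorial and $K_Y+\Lambda$ is not pseudoeffective, then some $(K_Y+\Lambda)$-MMP ends with a Mori fiber space.
\item[(c)] The variety $Y$ has a small projective $\QQ$-factorialization.
\end{enumerate}
\end{mmpthm}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
We assume the theorem in dimension $n-1$. For $n=1$ the MMP below is empty, and this hypothesis is not used.

\smallskip\noindent\emph{The models.}
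Let $p:Y_0\to X$ be a projective log resolution of $(X,\Delta)$ that is an isomorphism over $X^\circ$. Let $\Gamma_0$ be the sum of the strict transform of $\Delta$ and all exceptional prime divisors. Since $(X,\Delta)$ is klt,
\[
K_{Y_0}+\Gamma_0=p^*(K_X+\Delta)+G,
\]
where $G$ is exceptional and has positive coefficient along every exceptional divisor. For small rational $\varepsilon>0$, the pair $(Y_0,\Gamma_0-\varepsilon G)$ is klt. Over $X$, its log canonical divisor is $\QQ$-linearly equivalent to $(1-\varepsilon)(K_{Y_0}+\Gamma_0)$. So (a) gives a $(K_{Y_0}+\Gamma_0)$-MMP over $X$,
\[
(Y_0,\Gamma_0)\dashrightarrow(Y_1,\Gamma_1)\dashrightarrow\dots\dashrightarrow(Y_r,\Gamma_r),
\]
through $\QQ$-factorial dlt pairs \cite[Corollary~3.44]{KM}. The transform of $G$ on $Y_r$ is effective, exceptional and nef over $X$. It is zero by the negativity lemma \cite[Lemma~3.39]{KM}. Thus $Y_r\to X$ is small.

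\smallskip\noindent\emph{The root orders.}
By descending induction on $j$, we choose $B_j\le\Gamma_j$ such that $(Y_j,B_j)$ is a standard pair, $B_j$ pushes forward to $\Delta$, and
\begin{equation}\label{eq:star}
\begin{gathered}
\text{every free curve on $(Y_j,B_j)$ has the same class in $X$}\\
\text{as some free curve on $(X,\Delta)$.}
\end{gathered}
\end{equation}
Take $B_r=\Gamma_r$. If $Y_j\dashrightarrow Y_{j+1}$ is a flip, let $B_j$ be the strict transform of $B_{j+1}$. In both cases \eqref{eq:star} follows by moving the curve into a large open subset.

Suppose that $\phi:Y_j\to Y_{j+1}$ contracts a divisor $E$. Then $E$ is the exceptional locus, and $-E$ is $\phi$-ample. Let $B$ be the strict transform of $B_{j+1}$. Since $E+B\le\Gamma_j$, the pair $(Y_j,E+B)$ is dlt, hence plt by (S2). The effective divisor $\Gamma_j-E-B$ does not contain $E$. So a contracted curve $R$ through a general point of $E$ satisfies
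\[
(K_{Y_j}+E+B)\cdot R\le(K_{Y_j}+\Gamma_j)\cdot R<0 .
\]
As $\phi$ has relative Picard number one, $-(K_{Y_j}+E+B)$ is $\phi$-ample. Take $d$ from Proposition~\ref{prop:divisorial}. Then $B_j=B+(1-\frac1d)E$ satisfies \eqref{eq:star}.

\smallskip\noindent\emph{The initial curve.}
The support of $B_0$ has simple normal crossings. Taking roots along its components over all of $Y_0$ gives a smooth proper orbifold $\cY_0$, which contains $\cX$ as an open substack. Apply Proposition~\ref{prop:line}, with $\Sigma$ the union of $D$ and the image of $\Sigma_{\cY_0}$. The coarse map of the resulting affine line extends to $\PP^1\to Y_0$. Its contact orders at points of $\Aff^1$ are divisible by the corresponding root orders. After composing with $t\mapsto t^N$ for sufficiently divisible $N$, this holds at $\infty$ as well.

The composite lifts to a rational curve on $\cY_0$ that is not contained in $\Sigma_{\cY_0}$, and is therefore free. After moving, it is a free curve on $(Y_0,B_0)$. By \eqref{eq:star}, there is a free curve on $(X,\Delta)$ of the same class. It has degree zero on the pullback of an ample divisor on $Z$, so $\psi$ contracts it.
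\end{proof}

\section{From free curves to Campana rational connectedness}\label{sec:completion}
Let $(X,\Delta)$ be as in Theorem~\ref{thm:main}. Until Section~\ref{sec:conclusion} we also assume that $X$ is $\QQ$-factorial. A free curve can be moved so that it is not contained in a given divisor. Hence it has nonnegative degree on every pseudoeffective class.

\subsection{Positive degree against a pseudoeffective class}

\begin{proposition}\label{prop:positive}
For every nonzero pseudoeffective class $L\in N^1(X)_\RR$, there is a free curve $f$ on $(X,\Delta)$ with $L\cdot[f]>0$.
\end{proposition}

\begin{proof}
Since $-(K_X+\Delta)$ is nef and big, Kodaira's lemma gives $-(K_X+\Delta)\sim_\QQ A+G$, with $A$ ample and $G\ge0$ so small that $(X,\Delta+G)$ is klt. For small $\varepsilon>0$ the class $A-\varepsilon L$ is ample. Adding to $G$ a general effective representative of this class with small coefficients, we obtain an $\RR$-divisor $\Theta\ge0$ such that $(X,\Delta+\Theta)$ is klt and
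\[
K_X+\Delta+\Theta\equiv-\varepsilon L .
\]
This class is not pseudoeffective, because the pseudoeffective cone contains no line. By (b), an MMP $X\dashrightarrow X'$ for this pair ends with a Mori fiber space $\psi:X'\to Z$. Let $\Delta'$ and $\Theta'$ be the pushforwards of $\Delta$ and $\Theta$.

The standard pair $(X',\Delta')$ is klt. The effective divisor $\Theta'$ is $\psi$-nef, since $\psi$ is of fiber type and has relative Picard number one. Hence $-(K_{X'}+\Delta')$ is $\psi$-ample, and Theorem~\ref{thm:free} gives a free curve $f$ on $(X',\Delta')$ contracted by $\psi$. The map $X'\dashrightarrow X$ is an open immersion on a large open subset of $X'$. Once moved into this subset, $f$ is a free curve on $(X,\Delta)$, and
\[
-\varepsilon L\cdot[f]=(K_{X'}+\Delta'+\Theta')\cdot[f]<0 .\qedhere
\]
\end{proof}

\begin{remark}
The same argument with $\Theta=0$ gives a free curve on every $\QQ$-factorial klt standard pair for which $K_X+\Delta$ is not pseudoeffective. Compare Campana's uniruledness conjecture, recalled in \cite[Section~0.1]{CT}.
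\end{remark}

\subsection{A very free curve of interior class}
For a free curve $f$ on $(X,\Delta)$, put
\[
\nu(f)=h^0(f^*\Omega_\cX).
\]
This is the number of trivial summands of $f^*T_\cX$, so $f$ is very free exactly when $\nu(f)=0$. A section of $f^*\Omega_\cX$ is determined by its value at any one point. It also annihilates the image of $df$, since $H^0(\Omega_{\PP^1})=0$.

Consequently, if $F$ is obtained by joining two free curves, then $H^0(F^*\Omega_\cX)$ restricts injectively to either component. In particular, joining two free curves by Lemma~\ref{lem:glue} gives a very free curve as soon as one of them is very free.

\begin{proposition}\label{prop:veryfree}
The pair $(X,\Delta)$ has a very free curve on which every nonzero pseudoeffective class has positive degree.
\end{proposition}

\begin{proof}
Let $\nu_0$ be the least value of $\nu$ on free curves; such curves exist by Proposition~\ref{prop:positive}. Suppose that $\nu_0>0$.

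\smallskip\noindent\emph{A divisor swept out by endpoints.}
Take a family $H$ as in Lemma~\ref{lem:move} containing a curve with $\nu=\nu_0$. After shrinking $H$, all members have $\nu=\nu_0$, the evaluations $e_0$ and $e_\infty$ map into $X^\circ\setminus D$, and there are \'etale coordinates $x_1,\dots,x_n$ on the image of $e_0$. For $0\le i\le n$, let $K_i\subset T_H$ be the relative tangent bundle of the smooth map
\[
(x_1,\dots,x_i)\circ e_0:H\to\Aff^i .
\]
Shrinking again, we may assume that $de_\infty|_{K_i}$ has constant rank $r_i$. Then $r_0=n$ and $r_i-1\le r_{i+1}\le r_i$.

At $h\in H$, the fiber of $K_n$ consists of the sections of $h^*T_\cX$ that vanish at $0$. Their values at $\infty$ fill out the positive summands. Thus
\begin{equation}\label{eq:ann}
de_\infty(K_{n,h})^\perp=\{\,\omega(\infty):\omega\in H^0(h^*\Omega_\cX)\,\},
\end{equation}
and $r_n=n-\nu_0<n$. So $r_i=n-1$ for some $i$. Let $H'$ be a connected component of a nonempty fiber of $H\to\Aff^i$. The closure of $e_\infty(H')$ in $X$ is a prime divisor $L$.

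A general point $y\in L$ is a smooth point of $L$ of the form $h(\infty)$, with $h\in H'$. At such a point, $T_yL=de_\infty(K_{i,h})$ contains $de_\infty(K_{n,h})$. By \eqref{eq:ann}, there is a section $\omega$ of $h^*\Omega_\cX$ with $\ker\omega(\infty)=T_yL$.

\smallskip\noindent\emph{Lowering $\nu$.}
By Proposition~\ref{prop:positive}, some free curve $g$ has $L\cdot[g]>0$. After moving, $g$ meets $L$ transversely at a point $y=h(\infty)$ as above. Join $g$ and $h$ at $y$ to obtain a map $F$. The covector $\omega(\infty)$ does not annihilate the tangent vector of $g$, so $\omega$ does not extend to a section of $F^*\Omega_\cX$. Hence $h^0(F^*\Omega_\cX)<\nu_0$, and Lemma~\ref{lem:glue} gives a free curve with $\nu<\nu_0$. This contradiction shows that there is a very free curve $f_0$.

\smallskip\noindent\emph{The class.}
Choose free curves $f_1,\dots,f_l$ whose classes span the same subspace of $N_1(X)_\RR$ as the classes of all free curves. Any two free curves can be deformed to pass through a common very general point. Repeated use of Lemma~\ref{lem:glue} therefore gives a very free curve of class $[f_0]+\dots+[f_l]$. A pseudoeffective class that has degree zero on this sum has degree zero on each $f_j$, hence on every free curve. By Proposition~\ref{prop:positive}, it is zero.
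\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:main}}\label{sec:conclusion}
We no longer assume that $X$ is $\QQ$-factorial. By (c), there is a small $\QQ$-factorialization $q:X'\to X$. With the strict transform of $\Delta$, the variety $X'$ again satisfies the hypotheses of the theorem. Take the curve on $X'$ given by Proposition~\ref{prop:veryfree}, and move it into the locus where $q$ is an isomorphism. We obtain a very free curve $g$ on $(X,\Delta)$. The map $q^*$ takes nonzero pseudoeffective classes to nonzero pseudoeffective classes. So all such classes on $X$ are positive on $[g]$, which means that $[g]$ is interior to $\Nef_1(X)$.

By Lemma~\ref{lem:move}, we may assume that $g$ belongs to a family $H$ as in that lemma, all of whose members are very free and transverse to $\cD=\sum_i\cD_i$. Put $f=\pi\circ g$. This curve lies in $X^\circ$, so it misses the singular locus of $X$ and every $D_i\cap D_j$ with $i\ne j$. By \eqref{eq:root}, each of its contacts with $D_i$ has order $m_i$.

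Let $S=g^*\cD$ be the reduced divisor of contact points. In a root chart $y=w^{m_i}$ we have $dy/y=m_i\,dw/w$, so $\pi^*T_{X^\circ}(-\log D)=T_\cX(-\log\cD)$. Hence $N_f$ is a subcomplex of $[\,T_{\PP^1}\to g^*T_\cX\,]$, with quotient
\[
\bigl[\,T_{\PP^1}|_S\longrightarrow g^*\OO_\cX(\cD)|_S\,\bigr].
\]
By transversality this quotient is acyclic. Since $dg$ is injective as a map of sheaves, $N_f$ is quasi-isomorphic to $\operatorname{coker}(dg)$, a quotient of the ample bundle $g^*T_\cX$. It follows that
\[
\mathbb H^1(N_f(-1))=\mathbb H^1(N_f(-2))=0,
\]
so $f$ is a free and very free Campana rational curve.

Finally, the coarse map of every member of $H$ has exactly $(D_i\cdot[g])/m_i$ contacts with $D_i$, all of order $m_i$. The contact points form a finite \'etale cover of $H$, so they can be labeled after a finite \'etale base change. Very freeness makes the differential of $(e_0,e_\infty):H\to\cX\times\cX$ surjective. Thus the two-point evaluation is dominant, and $(X,\Delta)$ is Campana rationally connected.\qed

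\end{document}
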